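\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vp}{\vec{\pi}}
\newcommand{\vn}{\vec{n}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{\large\bf Classification of Skyrmions in the Integrable Sectors of the Skyrme Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The static solitons of the weak integrable sector of the Skyrme model are determined. It is proved that every smooth static solution on $\R^3$ which has nonzero baryon number and obeys the single constraint $\nabla\xi\cdot\nabla u=0$ is a spherically symmetric hedgehog. No ansatz and no rate of decay are assumed, and the model may contain the sextic term and any analytic isospin invariant potential. Thus the weak sector has exactly the same solitons as the standard one, which settles a question left open by Adam, S\'anchez-Guill\'en and Wereszczy\'nski. In addition, one of the three real constraints of the weak sector is shown to be superfluous for its conservation laws. Removing it gives a larger integrable sector, whose constraints are satisfied by the axially symmetric ansatz.
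\end{abstract}

\section{Introduction}

In one space dimension, exact solitons usually come together with infinitely many conservation laws. The generalized zero curvature method \cite{AFS1,AFS2} extends part of this picture to higher dimensions. It singles out integrable submodels, that is, sets of solutions which obey additional first order constraints and carry infinitely many conserved currents. The constraints make the field equations overdetermined. One must therefore find out which solitons survive them.

For the Skyrme model \cite{Skyrme} the first such submodel was found by Ferreira and S\'anchez-Guill\'en \cite{FS}. They showed that it contains the Skyrmions of charge $\pm1$. They also showed that rational maps of higher degree, combined with a radial profile, do not solve its equations, and they asked whether the true multi-Skyrmions satisfy the constraints. Adam, S\'anchez-Guill\'en and Wereszczy\'nski \cite{ASW1} then weakened the constraints to the mutual orthogonality of three gradients. The aim was to make room for solitons of higher charge, and their existence in this sector was left as an open question. The weak sector was later derived from the geometry of the target space \cite{ASW2}. Related orthogonality conditions appear in the BPS submodels of \cite{ASW3} and in the generalized hedgehog ansatz \cite{CM}.

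Inside the spherically symmetric class much more is known. In the massless model there is a hedgehog of each degree \cite{KL,MT}, and Jeong \cite{Jeong} has recently proved its uniqueness. These solutions already belong to the standard sector, but for baryon number $|B|>1$ they are not the low energy multi-Skyrmions seen numerically \cite{MS}. So the question of \cite{ASW1} is whether the weak sector contains any other soliton. We are not aware of an earlier answer that does not assume a separation of variables.

The aim of this paper is to give the answer, under weaker hypotheses than those defining either sector. We prove that a smooth static solution with $B\neq0$ is a hedgehog as soon as the gradient of its profile function is orthogonal to the gradients of its angular fields. In Section 2 we show that such a solution has a centre, a point where the pion field vanishes and has an invertible derivative. In Section 3 we show that a solution with a centre is spherically symmetric. In Section 4 we describe a larger sector which keeps all the currents of \cite{ASW1}. Section 5 contains the conclusions.

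\section{Skyrme model}

\subsection{Standard and weak integrable submodels}

We write the chiral field as
\begin{equation}
U=\sigma+i\vp\cdot\vec\tau=\cos\xi+i\sin\xi\;\vn\cdot\vec\tau ,\qquad \phi=(\sigma,\vp)\in S^3 .
\end{equation}
The stereographic projection of $\vn$ is $u=e^{\Sigma+i\Lambda}$. Following \cite{Manton}, let $\cD_{ij}=\partial_i\phi\cdot\partial_j\phi$ be the strain tensor, and let $e_1,e_2,e_3$ be the elementary symmetric functions of its eigenvalues. The static energy is
\begin{equation}
E=\int\big(e_1+e_2+\lambda e_3+V(\sigma)\big)\,d^3x ,\label{energy}
\end{equation}
where $\lambda\geq0$ and $V$ is real analytic near $[-1,1]$. The massless and massive models of \cite{ASW1} have $\lambda=0$ and $V=2m^2(1-\sigma)$. The pion components of the field equations read
\begin{equation}
\partial_i(A_{ij}\partial_j\vp)+q\,\vp=0,\label{eom}
\end{equation}
\begin{equation}
A=(1+\tr\cD)\mathbf 1-\cD+\lambda\operatorname{adj}\cD\;\geq\;\mathbf 1,\qquad q=\tr(A\cD)+\tfrac12\sigma V'(\sigma).
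\end{equation}
The terms $e_2,e_3$ are sums of squares of minors of $d\phi$, so they are convex along rank one directions. Hence the field equations form a strongly elliptic analytic system, and smooth solutions are real analytic \cite{Morrey}.

For static fields the standard submodel \cite{FS} is defined by
\begin{equation}
\nabla\xi\cdot\nabla u=0,\qquad(\nabla u)^2=0,\label{standard}
\end{equation}
and the weak submodel \cite{ASW1} by
\begin{equation}
\nabla\xi\cdot\nabla\Sigma=\nabla\xi\cdot\nabla\Lambda=\nabla\Sigma\cdot\nabla\Lambda=0.\label{weak}
\end{equation}
We shall use only the condition $\nabla\xi\cdot\nabla u=0$, which is common to both. Without coordinate singularities it reads
\begin{equation}
\partial_i\sigma\;(\vp\times\partial_i\vp)=0.\label{C}
\end{equation}
Off the zero set $Z=\{\vp=0\}$ we put $s=|\vp|$ and $\vn=\vp/s$. Then (\ref{C}) gives $\nabla s\cdot\nabla\vn=0$.

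Throughout Sections 2 and 3, $\phi$ is a smooth solution obeying (\ref{C}), with $\vp\not\equiv0$. In this section we use standard properties of semianalytic sets \cite{BM}: stratification, the curve selection lemma, and the uniform bound on the number of components of the fibres of a relatively compact family.

\subsection{Zeros of the pion field}

Take a point of $Z$ as the origin. Let $\vec P$ be the lowest nonzero homogeneous term in the Taylor series of $\vp$, and let $k$ be its degree. If $k\geq2$, then $A=\mathbf 1$ at the origin and (\ref{eom}) shows that $\vec P$ is harmonic. For $k=1$ this is trivial. We call the zero {\it regular} if $\vec P=H\vec e$ with a scalar polynomial $H$ and a constant vector $\vec e$. We call it a {\it centre} if $\vec P$ is a multiple of an orthogonal linear map.

We first show that the direction of $\vp$ extends analytically, up to sign, across a regular zero. The method of formal division is the one used for ratios of harmonic functions in \cite{LM}.

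A homogeneous harmonic polynomial $H$ has no nonconstant factor of constant sign \cite{BC}. Indeed, if $H=GG_1$ with $G\geq0$ nonconstant, then $\int_{S^2}HG_1>0$, although $G_1$ has lower degree than $H$. It follows that $H$ and $|\nabla H|^2$ are coprime. For suppose that $G$ is a common irreducible factor. It changes sign, so it divides every polynomial vanishing on its real zeros \cite[Theorem 4.5.1]{BCR}. Thus $G$ divides each $\partial_iH$. This implies that $G^2$ divides $H$, which is impossible.

Now let $\vec P=H\vec e_3$, and suppose that $\pi_3$ does not divide $\pi_1$ among analytic germs. Ideals of germs are closed under formal approximation. Hence, after subtracting finitely many multiples of $\pi_3$, we obtain $\pi_1=g\pi_3+R$, where the lowest term $R_0$ of $R$ is not divisible by $H$. Put $\mathcal X=\frac12\nabla|\vp|^2\cdot\nabla$, whose lowest term is $H\nabla H\cdot\nabla$. The constraint gives $\pi_3\mathcal X\pi_1=\pi_1\mathcal X\pi_3$, that is,
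\begin{equation}
\pi_3\mathcal XR-R\,\mathcal X\pi_3=-\pi_3^2\,\mathcal Xg .
\end{equation}
The term of lowest possible degree on the left is $H^2\nabla H\cdot\nabla R_0-HR_0|\nabla H|^2$. It is either zero or the lowest term of the right hand side, so it is divisible by $H^2$. Hence $H$ divides $R_0|\nabla H|^2$, and therefore $R_0$, a contradiction. The same applies to $\pi_2$. Thus
\begin{equation}
\vp=\pi_3\,\vec e(x),\qquad \vec e(x)\ \text{analytic and nonzero},\label{factor}
\end{equation}
near a regular zero. In particular, all nearby zeros are regular.

The set $S$ of non-regular zeros is therefore closed, and it is semianalytic. Stratify it so that $k$ is constant on each stratum. The derivatives of $\vp$ of order less than $k$ vanish along a stratum, so $\vec P$ is invariant under translations tangent to it. On a two-dimensional stratum $\vec P$ would depend on one variable, and the zeros would be regular. Hence $S$ consists of a closed discrete set $S_0$ and a locally finite family of analytic arcs. Along an arc, $\vec P$ is a harmonic function of the two normal variables. With a parameter $t$ on the arc and polar coordinates $(\rho,\vartheta)$ in the normal planes,
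\begin{equation}
\vp=\rho^k\big(\vec a(t)\cos k\vartheta+\vec b(t)\sin k\vartheta+O(\rho)\big),\label{vortex}
\end{equation}
where $\vec a$ and $\vec b$ are linearly independent.

\subsection{Flux near a zero}

Let $\Omega$ be the pullback by $\vn$ of the area form of $S^2$, and let $\vec\Omega$ be the dual, divergence free vector field. We shall show that, at a zero which is not a centre,
\begin{equation}
\int_{S^2_r\setminus Z}|\Omega|\longrightarrow0\qquad(r\to0),\label{noflux}
\end{equation}
where $S^2_r$ is the sphere of radius $r$ around the zero and $\Omega$ is restricted to it.

For $\vec a\in S^2$ let $\mathcal C_{\vec a}=\{x\notin Z:\vn(x)=\vec a\}$. By the area formula, the integral in (\ref{noflux}) is the integral over $\vec a$ of the number of points in $\mathcal C_{\vec a}\cap S^2_r$. This number is finite for almost all $\vec a$, and then it is bounded uniformly in $\vec a$ and small $r$. Let $T$ be the set of regular values $\vec a$ of $\vn$ for which the origin lies in the closure of $\mathcal C_{\vec a}$. By dominated convergence it suffices to prove that $T$ has measure zero.

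For $\vec a\in T$ the curve $\mathcal C_{\vec a}$ contains an analytic arc ending at the origin. Let $t$ be the arclength from the origin. Both $\vec\Omega$ and, by the constraint, $\nabla s$ are tangent to the fibres of $\vn$. Moreover, $\nabla s$ is an eigenvector of $\cD$, so $A\nabla s=\alpha\nabla s$ with $\alpha$ bounded. The component of (\ref{eom}) along $\vn$ gives
\begin{equation}
|\nabla\vn|^2\leq A_{ij}\,\partial_i\vn\cdot\partial_j\vn=q+\frac{\dv(\alpha\nabla s)}{s}
=q+\frac{|\vec\Omega|}{s}\,\partial_t\!\left(\frac{\alpha\,\partial_ts}{|\vec\Omega|}\right).
\end{equation}
On the arc, $s$, $\alpha$ and $|\vec\Omega|$ have convergent expansions in fractional powers of $t$, so each derivative costs at most a factor $O(1/t)$. Consequently
\begin{equation}
|\vec\Omega|\leq\tfrac12|\nabla\vn|^2\leq C/|x|^2\label{arcbound}
\end{equation}
near the end of the arc, with $C$ depending on $\vec a$.

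Let $I\subset S^2$ be the closure of the image of $\vec P/|\vec P|$. Fix $\delta,C,r_0>0$. Let $T_0$ be the set of $\vec a\in T$ at distance at least $\delta$ from $I$ whose arc reaches $S^2_{r_0}$ and obeys (\ref{arcbound}) until then. For $r<r_0$ we have $T_0\subset\vn(W_r)$, where
\[
W_r=\{x\in S^2_r\setminus Z:\ \operatorname{dist}(\vn(x),I)\geq\delta,\ |\vec\Omega(x)|\leq C/r^2\}.
\]
So the outer measure of $T_0$ is at most $C\operatorname{area}(W_r)/r^2$. This tends to zero, because $\vn(r\hat x)\to\vec P(\hat x)/|\vec P(\hat x)|$ for almost every direction $\hat x$. Taking a countable union of such sets $T_0$, we see that $T\setminus I$ has measure zero.

If the differential of $\vec P/|\vec P|$ has rank at most one everywhere, then $I$ is semialgebraic of dimension at most one, and we are done. Otherwise there is an open cone on which the fibres of this map are radial. The lowest order of the constraint then makes $\nabla|\vec P|^2$ radial, so that $|\vec P|^2=c^2|x|^{2k}$ identically. Thus $\vec P/c$ is a harmonic map $S^2\to S^2$ with constant energy density $k(k+1)$. Harmonic maps from $S^2$ are weakly conformal, so it multiplies the metric by $k(k+1)/2$. Comparing Gauss curvatures gives $k=1$, and the zero is a centre. This proves (\ref{noflux}).

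\subsection{Topological charge}

Assume now that the solution is defined on $\R^3$, that $U\to\mathbf 1$ at infinity, and that there is no centre. We shall show that $B=0$.

By (\ref{factor}), near every point of $\R^3\setminus S$ we can write $\phi=(\cos\xi,\sin\xi\,\vn)$ with analytic $\xi\in\R$ and $\vn\in S^2$. Here $\vn=\pm\vp/s$ off $Z$. This representation is unique up to $\xi\to\xi+2\pi$ and $(\xi,\vn)\to(-\xi,-\vn)$. The fundamental group of $\R^3\setminus S$ is generated by small loops around the arcs of $S$. By (\ref{vortex}) these loops avoid $Z$, so they have trivial monodromy. Thus $\xi$ and $\vn$ exist globally on $\R^3\setminus S$. Since $S$ does not disconnect any connected open set, $\xi$ extends continuously to $S$, with values in $\pi\mathbb Z$. For the same reason we may take $\xi\to0$ at infinity.

Choose a smooth, even, $2\pi$-periodic function $\beta'$ which vanishes near $\pi\mathbb Z$ and has $\int_0^\pi\beta'=1$. Let $\beta$ be its primitive with $\beta(0)=0$. The function $\beta(\xi(x))$ is smooth, compactly supported and locally constant near $S$. The form $d\beta\wedge\Omega$ is the pullback of a three-form on $S^3$ with integral $4\pi$. Up to orientation,
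\begin{equation}
4\pi B=\int d\beta\wedge\Omega .\label{degree}
\end{equation}

We apply the Stokes theorem to $\beta\Omega$, after removing balls of radius $r$ around the points of $S_0$ and tubes of radius $\rho$ around the arcs. Only finitely many of them meet the support of $\beta$, and $\beta$ is constant on each. By (\ref{vortex}), $\vn$ is smooth in $(t,\rho,\vartheta)$ up to $\rho=0$. There it winds, for each $t$, around a great circle with some unit normal $\vec m(t)$. If $\gamma$ is the angle along this circle, the limiting flux per unit $t$ is
\[
\oint\vn\cdot(\partial_t\vn\times\partial_\vartheta\vn)\,d\vartheta=\pm\,\partial_t\vec m\cdot\oint\vn\,d\gamma=0 .
\]
So the tubes contribute nothing as $\rho\to0$. By (\ref{noflux}), the spheres then contribute nothing as $r\to0$. Hence (\ref{degree}) vanishes.

To summarize, {\it every solution of (\ref{C}) and of the field equations with $B\neq0$ has a centre.}

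\section{Solutions near a centre}

\subsection{Inverse map}

After a translation and an $O(3)$ transformation of $\vp$, the centre is the origin and $\vp=x/\sqrt\nu+O(|x|^2)$ with $\nu>0$. We use the inverse map $x=X(s,\vn)$, which is analytic in $\vp=s\vn$. For hedgehogs this change of variables was used in \cite{MT}. We measure $\xi$ from the pole $\phi(0)$, so that $s=\sin\xi$, and regard $V$ as an analytic function of $s^2$. In this section $\nabla$, $\dv$ and $\Delta$ refer to the unit sphere of $\vn$. The constraint becomes
\begin{equation}
\partial_sX\cdot\nabla X=0 .\label{O}
\end{equation}
The Euclidean metric is therefore $N^2d\xi^2+s^2g$, where $N=\sqrt{1-s^2}\,|\partial_sX|$ and $g$ is a family of metrics on $S^2$. In an orthonormal frame of the unit sphere write
\[
g=J\,(C\mathbf 1+\Theta),\qquad J=\sqrt{\det g},\qquad\tr\Theta=0 .
\]
One eigenvalue of $\cD$ is $1/N^2$. The other two have sum $2C/J$ and product $1/J^2$. With $\mathcal A=s^2J$, the energy per unit $\xi$ and unit solid angle is
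\begin{equation}
\mathcal L=\frac1N\Big(\mathcal A+2s^2C+\frac{\lambda s^4}{\mathcal A}\Big)+N\Big(2s^2C+\frac{s^4}{\mathcal A}+V\mathcal A\Big).
\end{equation}

The field equations imply stationarity when $X$ is composed with an infinitesimal diffeomorphism of the target. Such a variation changes the metric by a Lie derivative. The mixed components which it creates do not contribute at first order, since the energy is even in them. For an angular vector field $v$ we have
\[
\delta N=v\cdot\nabla N,\qquad\delta\mathcal A=\dv(\mathcal Av),\qquad\delta C=v\cdot\nabla C+\Theta^{ab}\nabla_av_b .
\]
For a radial field $v\,\partial_\xi$ we have $\delta N=\partial_\xi(vN)$, $\delta\mathcal A=v\,\partial_\xi\mathcal A$ and $\delta C=v\,\partial_\xi C$. This gives
\[
\nabla(\mathcal L-\mathcal A\mathcal L_{\mathcal A})=\dv(\mathcal L_C\Theta),\qquad\partial_\xi(\mathcal L-N\mathcal L_N)=\mathcal L_\xi ,
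\]
where $\mathcal L_\xi$ is the derivative at fixed $N,\mathcal A,C$. With $F=N+1/N$ and $G=(N+\lambda/N)/J$, the two equations are
\begin{equation}
\mathcal T\equiv\nabla(FC+G)-\dv(F\Theta)=0,\label{T}
\end{equation}
\begin{equation}
(2+s\partial_s)\,\frac{J+2C+\lambda/J}{N}=2FC+2G+\tfrac12sV_s\,NJ .\label{Rad}
\end{equation}

\subsection{Power series}

We first solve (\ref{O}) and (\ref{Rad}) as formal series,
\begin{equation}
X=\sqrt\nu\Big(s\vn+\sum_{j\geq1}s^{j+1}X_j(\vn)\Big),\qquad X_j=f_j\vn+X_j^\top ,
\end{equation}
where $X_j^\top$ is tangent to $S^2$. By spin we mean spin under simultaneous rotations of space and isospace. At order $j$, equation (\ref{O}) reads
\begin{equation}
jX_j^\top+\nabla f_j=\text{terms built from }X_1,\dots,X_{j-1}.\label{Oj}
\end{equation}
This determines $X_j^\top$ from $f_j$. If $\Delta f_j=-Lf_j$, the resulting contributions linear in $f_j$ are
\[
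\delta N/N=(j+1)f_js^j,\qquad\delta J/J=(2+L/j)f_js^j,\qquad\delta C=0 .
\]
Put $\kappa=\lambda/\nu$. In (\ref{Rad}), multiplied by $\sqrt\nu$, the coefficient of $f_js^j$ is
\begin{equation}
m_j(L)=\Big(2+\frac Lj\Big)\big((j+2)\nu+2\big)-(j+1)\big((j+4)\nu+2j+4\big)-\kappa(j^2+3j+L).
\end{equation}
For spin less than $j$ we have $L\leq j(j-1)$, and so $m_j\leq-2(j+1)(\nu+j+1)<0$. For spin $j$,
\begin{equation}
m_j=2\big[\nu+1-(1+\kappa)j(j+2)\big].\label{resonance}
\end{equation}
This vanishes for at most one value $j=l\geq1$, which we call a resonance.

Without a resonance, the recursion has a unique solution with $X_j$ of spin at most $j$. It is spherically symmetric, and we call it $X^0$. With a resonance, the terms of order $j<l$ are spherically symmetric, and the spin $l$ part of $f_l$ is an arbitrary real spherical harmonic $Y$ of degree $l$. All later terms are then determined. We call this formal solution $X^Y$.

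The recursion is $O(3)$ equivariant and depends explicitly on $s$ only through $s^2$. By induction, $X^Y_j$ is therefore a sum of equivariant homogeneous polynomials in $Y$, whose degrees $d$ satisfy
\begin{equation}
j-dl\in\{0,2,4,\dots\}.\label{degrees}
\end{equation}
A term of degree $d$ has spin at most $dl$. In particular, the source terms at order $j$ have spin at most $j$, so the recursion can always be continued.

The Taylor series of the true solution is one of these series. To see this, we only need to check inductively that its coefficient $X_j$ has spin at most $j$. Now $s^{j+1}X_j$ is a homogeneous vector polynomial in $\vp$. Its components of spin larger than $j$ are a Euclidean gradient $\partial H_{j+2}/\partial\vp$ and a field $\vp\times\partial H_{j+1}/\partial\vp$, where $H_i$ is a harmonic polynomial of degree $i$. They must solve the homogeneous version of (\ref{Oj}). For the first one $jX_j^\top+\nabla f_j=(2j+2)\nabla H_{j+2}$, and for the second one $f_j=0$. So both vanish.

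It remains to exclude a resonance with $Y\neq0$. Here we use equation (\ref{T}).

\subsection{Resonant case}

Suppose that the true solution is $X^Y$ with $Y\neq0$. For arbitrary $Y$, the coefficient $\mathcal T_j$ of $s^j$ in (\ref{T}) is a sum of equivariant polynomials in $Y$ with the degrees (\ref{degrees}). Its components of spin at least $j-2$ can come only from $dl=j$ or $dl=j-2$.

Identify $Y$ in the usual way with a binary form $\mathcal Y$ of degree $2l$. In the $d$-th symmetric power of the spin $l$ representation, the weights $dl$, $dl-1$, $dl-2$ have multiplicities $1,1,2$ for $d\geq2$. Hence spin $dl$ occurs once, spin $dl-1$ does not occur, and spin $dl-2$ occurs once. The corresponding covariants are $\mathcal Y^d$ and $\mathcal Y^{d-2}\mathcal H$, where $\mathcal H$ is the Hessian of $\mathcal Y$. Thus, for the gradient part of $\mathcal T_j$ and likewise for its curl part, the components of spin $j$, $j-1$ and $j-2$ are
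\begin{equation}
\alpha_j\,\mathcal Y^{j/l},\qquad0,\qquad\beta_j\,\mathcal Y^{j/l-2}\mathcal H+\gamma_j\,\mathcal Y^{(j-2)/l}.\label{covariants}
\end{equation}
The constants do not depend on $Y$. Terms with negative or non-integer exponents are absent.

Suppose that our $Y$ is not axially symmetric, so that $l\geq2$. Since $\mathcal T=0$, all $\alpha_j$ vanish. The roots of $\mathcal Y$ come in antipodal pairs, because $Y$ is real. So $\mathcal Y$ is not a power of a linear form, and $\mathcal H\neq0$. For $l\geq3$ the terms with $\beta_j$ and $\gamma_j$ never occur for the same $j$, so these constants vanish too. For $l=2$, $Y$ is given by a traceless symmetric matrix, and $\mathcal H$ corresponds to the traceless part of its square. The two are proportional only if the matrix has a repeated eigenvalue, which would make $Y$ axially symmetric. So again $\beta_j=\gamma_j=0$. Therefore (\ref{covariants}) vanishes for every choice of $Y$.

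Whether or not the original $Y$ is axially symmetric, we obtain the following object. {\it There is a formal solution $X^Y$ of (\ref{O}) and (\ref{Rad}), with $Y$ a nonzero real multiple of $P_l(\cos\theta)$, for which each $\mathcal T_j$ has spin less than $j-2$.} We now show that no such series exists.

\subsection{Expansion around the null cone}

This series is invariant under rotations about the axis and reflections in meridian planes. Put
\[
w=se^{i\theta},\quad\bar w=se^{-i\theta},\quad\epsilon=\bar w/w,\quad D=w\partial_w,\quad\bar D=\bar w\partial_{\bar w}.
\]
We treat $w,\bar w$ as independent, so that $\epsilon=0$ lies on the complex cone $\vp^{\,2}=0$. We have
\[
s\partial_s=D+\bar D,\qquad\partial_\theta=i(D-\bar D),\qquad\cot\theta=i\frac{1+\epsilon}{1-\epsilon},\qquad s^2=\epsilon w^2 .
\]
On a term $\epsilon f(w)$, the operators $D+\bar D$ and $D-\bar D$ act on $f$ as $D$ and $D-2$. Since $s^je^{in\theta}=w^j\epsilon^{(j-n)/2}$, the property of $\mathcal T$ found above implies $\mathcal T=O(\epsilon^2)$.

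The polar components of $X_j$ are trigonometric polynomials in $\theta$ of degree at most $j$, with frequencies of the same parity as $j$. So in a meridian plane the axial and transverse components of $X$ can be written as
\[
X_\parallel+iX_\perp=\sqrt\nu\,w\,\zeta(w,\bar w),
\]
where $\zeta$ is a formal power series with real coefficients and $\zeta(0,0)=1$. Let $\bar\zeta=\zeta(\bar w,w)$, and define
\[
\tilde N=|\partial_sX|,\qquad M=|\partial_\theta X|/s,\qquad R=X_\perp/(s\sin\theta).
\]
Then $g=\operatorname{diag}(M^2,R^2)$ and $N=\tilde N(1-\epsilon w^2/2+\dots)$. By (\ref{O}), the quantities $(1+D+\bar D)\zeta$ and $(1+D-\bar D)\zeta$ have the same phase. Hence
\begin{gather}
\frac{\tilde N}{M}=\frac{(1+D+\bar D)\zeta}{(1+D-\bar D)\zeta}=\frac{(1+D+\bar D)\bar\zeta}{(1-D+\bar D)\bar\zeta},\label{geo1}\\
\tilde NM=\nu\,\big[(1+D+\bar D)\zeta\big]\big[(1-D+\bar D)\bar\zeta\big],\qquad R=\sqrt\nu\,\frac{\zeta-\epsilon\bar\zeta}{1-\epsilon}.\label{geo2}
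\end{gather}
At $\epsilon=0$, equation (\ref{geo1}) gives $\bar\zeta=1$. We therefore write
\[
\zeta=y(w)+\epsilon\,a(w)+O(\epsilon^2),\qquad\bar\zeta=1+\epsilon\,b(w)+O(\epsilon^2),
\]
and introduce $z$, $p$ and $K$ by
\begin{equation}
z=1/y,\qquad Dy=(1/p-1)\,y,\qquad K=pa/y .\label{ydef}
\end{equation}
By (\ref{degrees}), $y$ is a series in $w^l$. By (\ref{Oj}), its coefficient of $w^l$ is twice the coefficient of $e^{il\theta}$ in $Y$. So
\begin{equation}
y=1+y_1w^l+\dots,\qquad p=1-l\,y_1w^l+\dots,\qquad y_1\neq0 .\label{start}
\end{equation}

Define $\delta$, $c$ and $\eta$, to first order in $\epsilon$, by
\[
N/M=1+\epsilon\delta,\qquad R=\sqrt\nu\,y\,(1+\epsilon c),\qquad NM/R=(\sqrt\nu/p)(1+\epsilon\eta).
\]
Equations (\ref{geo1}) and (\ref{geo2}) give
\begin{equation}
Db=b+K,\qquad\delta=2K-\tfrac12w^2,\qquad c=K/p+1-z,\label{geo3}
\end{equation}
\begin{equation}
\eta=DK-(1+D\log p)K+2b-\tfrac12w^2+z-1 .\label{eta}
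\end{equation}

The field equations involve the following seven quantities. Each has the form $T_i=T_i^{(0)}(1+\epsilon t_i)+O(\epsilon^2)$.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccccccc}
i&1&2&3&4&5&6&7\\ \hline
T_i/\sqrt\nu&\frac{NR}{M}&\frac{R}{NM}&\frac{N}{MR}&\frac{NM}{R}&\frac{M}{NR}&\frac{MR}{N}&\frac{\lambda}{NMR}\\
T_i^{(0)}&\nu y&p&z&\nu/p&z&\nu y&\kappa pz^2\\
t_i&c+\delta&-\eta&\delta-c&\eta&-\delta-c&c-\delta&-\eta-2c
\end{array}
\]
The $\theta$ component of $\mathcal T$ is $\partial_\theta(FR/M+G)-\cot\theta\,F(M/R-R/M)$. Write $\frac12sV_s=\mu s^2+O(s^4)$. Up to $O(\epsilon^2)$, equations (\ref{T}) and (\ref{Rad}) become
\begin{align*}
(D-\bar D)(T_1+T_2+T_3+T_7)&=\frac{1+\epsilon}{1-\epsilon}\,(T_4+T_5-T_1-T_2),\\
(D+\bar D)(T_2+T_5+T_6+T_7)&=T_1-T_2+2T_3+T_4-T_5-2T_6+2\epsilon\mathcal M,
\end{align*}
where $\mathcal M=\mu\nu^2w^2y^2/(2p)$. At order $\epsilon^0$ both reduce to
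\[
D(\nu y+p+z+\kappa pz^2)=Q,\qquad Q\equiv\nu/p+z-\nu y-p .
\]
By (\ref{ydef}), this is
\begin{equation}
(1+\kappa z^2)\,p\,Dp=\nu(1-y)+z-p^2-2\kappa z^2p(p-1).\label{top}
\end{equation}
For the next order we put
\begin{align}
\Psi&=(\nu y+z)\,\delta,\nonumber\\
\Phi&=(\nu y-z)\,c-p\eta-\kappa pz^2(\eta+2c),\label{defs}\\
\Gamma&=(\nu/p+p)\,\eta-(\nu y+z)\,c .\nonumber
\end{align}
The two equations then read $(D-2)(\Phi+\Psi)=\Gamma-\Psi+2Q$ and $D(\Phi-\Psi)=\Gamma+3\Psi+2\mathcal M$. Together with (\ref{geo3}) they give
\begin{equation}
D\Psi=\Phi-\Psi+Q-\mathcal M,\qquad D\Phi=\Phi+2\Psi+\Gamma+Q+\mathcal M,\qquad Db=b+K .\label{linear}
\end{equation}
By (\ref{geo3}) and (\ref{defs}), the quantities $\delta,K,c,\eta,\Gamma$ are affine functions of $\Psi$ and $\Phi$. Thus (\ref{linear}) is a closed linear system for $(\Psi,\Phi,b)$. Equation (\ref{eta}) is an additional condition on its solution.

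\subsection{Asymptotic analysis}

Every formal power series solution of an analytic system $w\,dv/dw=f(w,v)$ converges \cite[Chapter V]{HS}. We apply this first to (\ref{ydef}), (\ref{top}), and then to (\ref{linear}). All our series therefore converge near $w=0$.

Choose a ray in the complex $w$ plane on which $y_1w^l<0$. On it $D=d/d\tau$ with $\tau=\log|w|$. By (\ref{start}), $y$ and $p$ are real and start in the region $0<y<1<p$. They remain there, since $y$ decreases and $Dp>0$ on the boundary $p=1$. They exist for all $\tau$, since $D\log z<1$ and $Dp<0$ whenever $p^2>\nu+z$. In particular $z=O(|w|)$.

If $z$ stayed bounded, (\ref{top}) would keep $p$ away from $1$, and then $y$ would decay exponentially in $\tau$. This is a contradiction, so $z\to\infty$. The solution of the linear system (\ref{linear}) continues along the whole ray, and (\ref{eta}) remains valid by analyticity. We shall compare the two resulting values of $\lim\eta/w^2$.

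Put $h=p$ if $\lambda=0$, and $h=z$ if $\lambda>0$. Define
\[
v_1=\frac{\Psi}{hw^2},\qquad v_2=\frac{\Phi}{hw^2},\qquad v_3=\frac{b}{w^2}.
\]
We write $\simeq$ for equality up to terms bounded by $o(1)(1+|v|)$ as $\tau\to\infty$. In both cases $Q/(hw^2)$ and $\mathcal M/(hw^2)$ tend to zero. We shall also use the following consequence of a quadratic Lyapunov function. If $Dv\simeq\mathsf Av+v_0$, with $\mathsf A$ and $v_0$ constant and all eigenvalues of $\mathsf A$ negative, then $v\to-\mathsf A^{-1}v_0$ and $Dv\to0$.

Let first $\lambda=0$. Equation (\ref{top}) reads $\frac12Dp^2=\nu(1-y)+z-p^2$, so $p\to\infty$. Hence $D\log z\to1$ and $D(p^2/z)=2+o(1)-(3+o(1))p^2/z$. It follows that
\[
p^2/z\to2/3,\qquad D\log p\to1/2 .
\]
From (\ref{geo3}) and (\ref{defs}) we find
\[
\frac K{w^2}\simeq\frac14,\qquad\frac{(\nu y\pm z)c}{pw^2}\simeq\pm\frac38,\qquad\frac\eta{w^2}\simeq-v_2-\frac38,\qquad\frac\Gamma{pw^2}\simeq-v_2-\frac34 .
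\]
Thus (\ref{linear}) becomes
\begin{equation}
Dv_1\simeq-\tfrac72v_1+v_2,\qquad Dv_2\simeq2v_1-\tfrac52v_2-\tfrac34,\qquad Dv_3\simeq-v_3+\tfrac14 .
\end{equation}
The eigenvalues are $-\frac32,-\frac92,-1$, and $v\to(-\frac19,-\frac7{18},\frac14)$. Therefore
\begin{equation}
K/w^2\to\tfrac14,\qquad\eta/w^2\to\tfrac1{72}\qquad(\lambda=0).\label{lim1}
\end{equation}

Now let $\lambda>0$. Equation (\ref{top}) gives $Dp=-2(p-1)+o(1)p$. Hence $p\to1$, $Dp\to0$ and $D\log z\to0$, so that $z/w^2\to0$. This time
\[
\frac c{w^2}\simeq\frac K{w^2}\simeq\frac{v_1}2+\frac14,\qquad\frac\eta{w^2}\simeq-\frac{2c}{w^2},\qquad\frac\Gamma{zw^2}\simeq-\frac c{w^2},
\]
and (\ref{linear}) becomes
\begin{equation}
Dv_1\simeq-3v_1+v_2,\qquad Dv_2\simeq\tfrac32v_1-v_2-\tfrac14,\qquad Dv_3\simeq\tfrac12v_1-v_3+\tfrac14 .
\end{equation}
The eigenvalues are $-2\pm\sqrt{5/2}$ and $-1$, and $v\to(-\frac16,-\frac12,\frac16)$. Therefore
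\begin{equation}
K/w^2\to\tfrac16,\qquad\eta/w^2\to-\tfrac13\qquad(\lambda>0).\label{lim2}
\end{equation}

Finally we use (\ref{eta}). Let $K_\infty=\lim K/w^2$. In both cases $b/w^2\to K_\infty$. The derivative of $K/w^2=\frac14+hv_1/(2(\nu y+z))$ tends to zero, so $DK/w^2\to2K_\infty$. Equation (\ref{eta}) then gives
\begin{equation}
\frac\eta{w^2}\to\big(3-\lim D\log p\big)K_\infty-\frac12=
\begin{cases}\frac18,&\lambda=0,\\ 0,&\lambda>0.\end{cases}
\end{equation}
This contradicts (\ref{lim1}) and (\ref{lim2}). Hence $Y=0$, and the solution is spherically symmetric near its centre.

The identities $\sigma(Ox)=\sigma(x)$ and $\vp(Ox)=O\vp(x)$, for $O\in SO(3)$, extend to all of $\R^3$ by analyticity. They imply that $\sigma$ is radial and that $\vp$ is a radial function times $x$. Combined with Section 2, this gives our main result.

\medskip\noindent
{\bf Theorem.} {\it Let $\lambda\geq0$ and let $V$ be real analytic near $[-1,1]$. Let $U$ be a smooth static solution of the model (\ref{energy}) on $\R^3$, with $U\to\mathbf 1$ at infinity and $B\neq0$. If $U$ obeys the constraint $\nabla\xi\cdot\nabla u=0$, that is (\ref{C}), then
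\begin{equation}
U=\cos\xi(r)+i\sin\xi(r)\;\vec\tau\cdot\frac{O(x-x_0)}{r},\qquad r=|x-x_0|,\label{hedgehog}
\end{equation}
for some $x_0\in\R^3$, some $O\in O(3)$ and some profile $\xi(r)$.}

\medskip
Conversely, (\ref{hedgehog}) satisfies both (\ref{standard}) and (\ref{weak}). So the standard and the weak submodel contain exactly the same smooth static solitons.

\medskip\noindent
{\it Remark:} For $\lambda=0$ and $V=0$, the hedgehog equation has exactly one finite energy solution in each degree, up to the symmetries $\xi\to\pm\xi+k\pi$ \cite[Theorem 1.1]{Jeong}. Up to translations and isospin rotations, this is therefore the only finite energy soliton of that degree in the weak sector.

\section{New integrable submodel}

The theorem shows that a sector containing non-spherical solitons must give up the condition $\nabla\xi\cdot\nabla u=0$. We now show that the currents of the weak submodel need only its phase part, $\partial_\mu\xi\,\partial^\mu\Lambda=0$.

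In Minkowski space, with signature $(+,-,-,-)$, the Lagrangian is minus the integrand of (\ref{energy}) evaluated on $\cD^\mu{}_\nu=-\partial^\mu\phi\cdot\partial_\nu\phi$. Its derivative with respect to $\cD$ again gives a polynomial $A$ in $\cD$. With $\chi=\pi_1^2+\pi_2^2$,
\begin{equation}
\partial_\mu\phi\cdot\partial_\nu\phi=\partial_\mu\xi\,\partial_\nu\xi+\chi\,(\partial_\mu\Sigma\,\partial_\nu\Sigma+\partial_\mu\Lambda\,\partial_\nu\Lambda).
\end{equation}
The Noether current of the symmetry $\Lambda\to\Lambda+\text{const}$ is $j^\mu=\chi A^\mu{}_\nu\partial^\nu\Lambda$. The currents of \cite{ASW1} belong to the target space vector fields $H(\xi,\Sigma)\,\partial_\Lambda$, as shown in \cite{ASW2}. Hence they are $J^\mu=H(\xi,\Sigma)\,j^\mu$ with arbitrary $H$. On solutions,
\begin{equation}
\partial_\mu J^\mu=H_\xi\,j^\mu\partial_\mu\xi+H_\Sigma\,j^\mu\partial_\mu\Sigma .\label{divJ}
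\end{equation}
Let us impose only the two real constraints
\begin{equation}
\partial_\mu\Lambda\,\partial^\mu\xi=0,\qquad\partial_\mu\Lambda\,\partial^\mu\Sigma=0 .\label{new}
\end{equation}
Then $\partial^\mu\Lambda$ is an eigenvector of $\cD$, and so of $A$. Thus $j^\mu$ is proportional to $\partial^\mu\Lambda$, and (\ref{divJ}) vanishes for all $H$.

For static fields (\ref{new}) is also necessary. Write $\cD=\cD_0+\chi\nabla\Lambda\otimes\nabla\Lambda$. The functions $e_i$ are affine along rank one directions, so $A(\cD)\nabla\Lambda=A(\cD_0)\nabla\Lambda$. The matrix $A(\cD_0)$ is symmetric and positive definite, and it preserves the span of $\nabla\xi$ and $\nabla\Sigma$. Therefore the current $j$ is orthogonal to this span if and only if $\nabla\Lambda$ is.

So (\ref{new}) defines the largest static sector in which the whole family of currents is conserved. It is satisfied by every axially symmetric field for which $\xi$ and $\Sigma$ are independent of the azimuth $\varphi$ and $\Lambda=k\varphi$. This is the ansatz of the toroidal $B=2$ Skyrmion \cite{MS}. For such fields the currents are azimuthal, and their conservation also follows from the symmetry. We do not prove the existence of these solutions here. By the theorem, any smooth solution of this form with $B\neq0$, other than a hedgehog, violates precisely the omitted constraint $\nabla\xi\cdot\nabla\Sigma=0$.

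\section{Conclusions}

We have classified the smooth static solitons of the integrable sectors of the Skyrme model introduced in \cite{FS} and \cite{ASW1}. In both sectors they are exactly the hedgehogs, and this remains true with a pion mass or a sextic term. Thus weakening the eikonal equation produces no new solitons, and no non-spherical multi-Skyrmion satisfies the constraints of either paper. The obstruction lies in the condition $\nabla\xi\cdot\nabla u=0$, which both sectors retain.

Half of this condition is not needed for the currents of the weak sector. The larger submodel (\ref{new}) keeps all of them and admits the axially symmetric ansatz. We do not know whether it has solitons without axial symmetry. Our theorem also leaves open the time dependent solutions, and the static solutions of zero baryon number which have no centre.

\begin{thebibliography}{99}
\bibitem{AFS1} O. Alvarez, L.A. Ferreira and J. S\'anchez-Guill\'en, Nucl. Phys. B {\bf 529} (1998) 689, hep-th/9710147.
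\bibitem{AFS2} O. Alvarez, L.A. Ferreira and J. S\'anchez-Guill\'en, {\it Integrable theories and loop spaces: fundamentals, applications and new developments}, arXiv:0901.1654.
\bibitem{Skyrme} T.H.R. Skyrme, Proc. Roy. Soc. London A {\bf 260} (1961) 127.
\bibitem{FS} L.A. Ferreira and J. S\'anchez-Guill\'en, {\it Infinite symmetries in the Skyrme model}, hep-th/0010168.
\bibitem{ASW1} C. Adam, J. S\'anchez-Guill\'en and A. Wereszczy\'nski, {\it New integrable sectors in Skyrme and 4-dimensional $CP^n$ model}, hep-th/0610024.
\bibitem{ASW2} C. Adam, J. S\'anchez-Guill\'en and A. Wereszczy\'nski, {\it Conservation laws in Skyrme-type models}, hep-th/0610227.
\bibitem{ASW3} C. Adam, J. S\'anchez-Guill\'en and A. Wereszczy\'nski, {\it BPS submodels of the Skyrme model}, arXiv:1703.05818.
\bibitem{CM} F. Canfora and H. Maeda, {\it Hedgehog ansatz and its generalization for self-gravitating Skyrmions}, arXiv:1302.3232.
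\bibitem{KL} L.V. Kapitanskii and O.A. Ladyzhenskaya, Zap. Nauchn. Sem. LOMI {\bf 127} (1983) 84.
\bibitem{MT} J.B. McLeod and W.C. Troy, Proc. Roy. Soc. Edinburgh A {\bf 118} (1991) 271.
\bibitem{Jeong} U. Jeong, {\it Stable soliton resolution for the corotational Skyrme model}, arXiv:2611.05352.
\bibitem{MS} N. Manton and P. Sutcliffe, {\it Topological Solitons}, Cambridge University Press, 2004, Chapter 9.
\bibitem{Manton} N.S. Manton, Commun. Math. Phys. {\bf 111} (1987) 469.
\bibitem{Morrey} C.B. Morrey, Amer. J. Math. {\bf 80} (1958) 198.
\bibitem{BM} E. Bierstone and P.D. Milman, {\it Semianalytic and subanalytic sets}, Publ. Math. IH\'ES {\bf 67} (1988) 5.
\bibitem{LM} A. Logunov and E. Malinnikova, {\it On ratios of harmonic functions}, arXiv:1402.2888.
\bibitem{BC} M. Brelot and G. Choquet, {\it Polyn\^omes harmoniques et polyharmoniques}, Second colloque sur les \'equations aux d\'eriv\'ees partielles, Bruxelles, 1954.
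\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, {\it Real Algebraic Geometry}, Springer, 1998.
\bibitem{HS} P.-F. Hsieh and Y. Sibuya, {\it Basic Theory of Ordinary Differential Equations}, Springer, 1999.
\end{thebibliography}

\end{document}
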